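\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\cals{\mathcal{S}}
\newcommand\injrad{\mathit{injrad}}

\begin{document}

\title[An angle count for the maximal injectivity radius]{An angle count for the maximal injectivity radius of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeBlois and Romanelli found the largest radius of a disk that embeds in a finite-area hyperbolic surface with a given Euler characteristic, number of cusps and number of geodesic boundary components, and they described the surfaces that attain it. We give a short, self-contained proof of their theorem. It estimates the total angle at the center of a Dirichlet polygon, using one right-triangle identity, Jensen's inequality and the Gauss--Bonnet formula.
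\end{abstract}

\maketitle

This paper concerns the largest disk that fits in a hyperbolic surface. Throughout, a \textit{surface} is a connected, complete hyperbolic surface $F$ of finite area, orientable or not, whose boundary is compact, geodesic and possibly empty. It has \textit{type} $(\chi,n,b)$ if it has Euler characteristic $\chi<0$, $n$ cusps and $b$ boundary components. The \textit{injectivity radius} $\injrad_p(F)$ is the largest $r\geq 0$ such that an open hyperbolic disk of radius $r$ embeds in $F$ by a local isometry sending its center to $p$. It is limited both by short loops through $p$ and by the distance from $p$ to $\partial F$.

For closed surfaces the sharp bound on $\injrad_p(F)$ is due to Bavard \cite{Bavard}. It follows from the density bound for disk packings of $\mathbb{H}^2$ that goes back to Fejes T\'oth \cite{FejesToth} and B\"or\"oczky \cite{Boroczky}. That bound is not sharp when there are cusps. DeBlois settled the cusped case \cite{DeB_Voronoi,DeB_many} by constructing the \textit{centered dual complex}, a coarsening of the Delaunay tessellation, and minimizing area over spaces of its two-cells. Gendulphe \cite{Gendulphe} gave another approach to that case, through the Hessians of length functions on Teichm\"uller space and Bavard's variational theory of generalized systoles. DeBlois and Romanelli \cite{DR} then applied the centered dual to the double of a surface with boundary, and obtained the theorem below. Recent work of Girondo and Mu\~noz \cite{GM} takes this theorem as its starting point and deduces the shape of the Dirichlet polygons of the extremal surfaces.

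\begin{mainthm}[DeBlois--Romanelli]
Let
\[ \alpha(r) = 2\sin^{-1}\left(\frac{1}{2\cosh r}\right),\quad \beta(r) = \sin^{-1}\left(\frac{1}{\cosh r}\right),\quad \gamma(r) = 2\sin^{-1}\left(\frac{1}{\sqrt{2}\cosh r}\right). \]
Every point $p$ of a surface $F$ of type $(\chi,n,b)$ satisfies $\injrad_p(F)\leq r_{\chi,n,b}$, the unique positive root of
\[ 3(2-2\chi-n-b)\,\alpha(r) + 2n\,\beta(r) + 2b\,\gamma(r) = 2\pi. \]
In each topological type, the surfaces attaining this bound form a non-empty finite set up to isometry, and all are assembled from the same polygons.
\end{mainthm}

The full statement in Section \ref{bound} also characterizes the case of equality. Our purpose is to prove all of it by elementary means. We use no centered dual, Delaunay tessellation, doubling, deformation or packing theorem. The same argument bounds the radius of a packing by $k$ equal disks, as in \cite[Prop.~1.1]{DR}, so we give it in that generality. The results of \cite{DR} on the systole of loops are a separate matter and are not treated here.

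Here is the idea. Join the center of the Dirichlet polygon at $p$ to each of its vertices. This cuts the polygon into triangles whose apex angles sum to $2\pi$. Each triangle has height at least $r=\injrad_p(F)$, so its apex angle is at most a sum of two terms, one for each base angle (Lemma \ref{side}). Now regroup these terms according to the vertex of $F$ at which the base angles lie. The base angles at a vertex have a known sum, so Jensen's inequality bounds each group (Lemma \ref{vertex}). The Gauss--Bonnet formula adds up the bounds.

The centered dual was designed to deal with the ``non-centered'' configurations, which appear here as base angles of at least $\pi/2$. An obtuse angle contributes a negative term. This does no harm, because it sums to less than $\pi$ with the other base angle of its triangle, and also with any other angle in the list to which Lemma \ref{vertex} is applied.

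Several ingredients are classical. Cutting a cell into right triangles and applying Jensen's inequality is a standard method of Fejes T\'oth, see \cite{RegularFigures}. Coning a Dirichlet polygon from its center and collecting angles by vertex cycles is familiar from Siegel's finiteness theorem \cite{Siegel}. The gluing of extremal examples, and the assembly of their disks from sectors, follow \cite{DeB_Voronoi} and \cite{DR}. What appears to be new is the combination of Lemmas \ref{side} and \ref{vertex}, which replaces the area estimates of those papers.

\section{Angles in Voronoi cells}\label{angles}

We allow triangles to have ideal vertices, with angle $0$. The only trigonometry needed is the following identity. If a right triangle has a leg of length $d$, with opposite angle $\psi$ and adjacent acute angle $\theta$, then
\begin{equation}\label{trig} \cos\psi = \cosh d\,\sin\theta. \end{equation}
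Thus $\theta = f_d(\pi/2-\psi)$, where for $d>0$ and $|u|\leq\pi/2$ we put
\[ f_d(u) = \sin^{-1}\left(\frac{\sin u}{\cosh d}\right),\qquad\mbox{so that}\qquad f_d'(u) = \frac{\cos u}{\sqrt{\sinh^2 d+\cos^2 u}}. \]

Fix $r>0$, and write $f,\alpha,\beta,\gamma$ for $f_r,\alpha(r),\beta(r),\gamma(r)$. The function $f$ is odd. It is strictly concave on $[0,\pi/2]$, since $f'$ is a strictly increasing function of $\cos u$. Hence $\sigma(u)=\pi f(u)/u$ is strictly decreasing on $(0,\pi/2]$, and in particular
\begin{equation}\label{slopes}
\sigma(\pi/6) = 3\alpha \quad>\quad \sigma(\pi/4) = 2\gamma \quad>\quad \sigma(\pi/2) = 2\beta.
\end{equation}

\begin{lemma}\label{side}
Suppose a triangle has apex $s\in\mathbb{H}^2$ and base angles $\psi,\psi'$, and that its base lies in a geodesic at distance $d\geq r$ from $s$. Then its angle at $s$ is at most $f(\pi/2-\psi)+f(\pi/2-\psi')$, with equality only if $d=r$.
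\end{lemma}

\begin{proof}
Put $u=\pi/2-\psi$ and $u'=\pi/2-\psi'$. Drop the perpendicular from $s$ to the geodesic. By (\ref{trig}), the angle at $s$ is
\[ f_d(u)+f_d(u') = \int_{-u'}^{u} f_d'(x)\,dx. \]
This remains true if $\psi$, say, is obtuse: the corresponding right triangle then has angle $\pi-\psi$ and is subtracted, in agreement with the sign of $f_d(u)$. Since $\psi+\psi'<\pi$ we have $-\pi/2\leq -u'<u\leq\pi/2$. For $|x|<\pi/2$ the integrand is strictly decreasing in $d$.
\end{proof}

\begin{lemma}\label{vertex}
Let $\psi_1,\hdots,\psi_N$ be positive numbers with sum $\pi$, where $N\geq 3$. Then
\[ \sum_{i=1}^N f(\pi/2-\psi_i)\ \leq\ \frac{N-2}{2}\ \sigma\!\left(\frac{\pi}{2}-\frac{\pi}{N}\right), \]
with equality only if every $\psi_i$ equals $\pi/N$.
\end{lemma}

\begin{proof}
The numbers $u_i=\pi/2-\psi_i$ have mean $\bar{u}=\pi/2-\pi/N>0$, and the right side is $Nf(\bar u)$. If all $u_i\geq 0$, the claim is Jensen's inequality. Otherwise, say $u_1<0$. For $i>1$ we have $\psi_1+\psi_i<\pi$, so $u_i>-u_1>0$. A concave function vanishing at $0$ is subadditive, so $f(u_2)\leq f(-u_1)+f(u_1+u_2)$. That is,
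\[ f(u_1)+f(u_2)\leq f(0)+f(u_1+u_2). \]
The list $0,\,u_1+u_2,\,u_3,\hdots,u_N$ lies in $[0,\pi/2]$, has mean $\bar u$, and is not constant. Jensen's inequality for this list gives the claim, with strict inequality.
\end{proof}

We will apply these lemmas to Voronoi cells, whose standard properties we now recall. Regard the universal cover $\widetilde F$ of a surface $F$ as a convex subset of $\mathbb{H}^2$ bounded by geodesics. Let $\cals$ be a set of $k\geq 1$ points in the interior of $F$, with preimage $\widetilde\cals\subset\widetilde{F}$. The \textit{cell} with \textit{center} $s\in\widetilde\cals$ is
\[ \{x\in\widetilde F \mid d(x,s)\leq d(x,s')\ \mbox{for all}\ s'\in\widetilde\cals\}. \]
The cells are convex polygons, and they form a locally finite tiling of $\widetilde F$ invariant under the deck group. Choose cells $P_1,\hdots,P_k$, one for each point of $\cals$. Then $F$ is obtained from the $P_i$ by gluing in pairs the sides that do not lie in $\partial\widetilde F$. When $k=1$, $P_1$ is the Dirichlet polygon.

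By a \textit{vertex of $F$} we mean either a cusp or the image of a finite vertex of some $P_i$. Let $m(v)$ be the number of corners of $P_1,\hdots,P_k$, finite or ideal, that lie at the vertex $v$. Joining the center of each cell to its vertices splits every corner into two \textit{half-corners}, not necessarily of equal angle.

\begin{lemma}\label{cells}
Each $P_i$ has finitely many sides, each ending at finite vertices or at ideal vertices over cusps. Each boundary component of $F$ contains a vertex. The $2m$ half-corners at a vertex $v$, where $m=m(v)$, are as follows.
\begin{enumerate}
\item If $v$ is an interior point of $F$, then $m\geq 3$ and their angles are $\psi_1,\psi_1,\hdots,\psi_m,\psi_m$, where the $\psi_i$ are positive and sum to $\pi$.
\item If $v\in\partial F$, then $m\geq 2$ and their angles are positive and sum to $\pi$.
\item If $v$ is a cusp, then $m\geq 1$ and their angles are $0$.
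\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_1,\hdots,s_m$ be the points of $\widetilde\cals$ nearest to a point $x\in\widetilde F$. Near $x$ only their cells appear. Since the $s_i$ are equidistant from $x$, these cells are separated by the bisectors of the angles between consecutive segments $xs_i$. An interior point $x$ is thus a vertex exactly when $m\geq 3$, and then the half-corners are the halves of $m$ angles that sum to $2\pi$. If $x\in\partial\widetilde F$, the segments point into the interior of $\widetilde F$, and $x$ is a vertex exactly when $m\geq 2$. This gives (1) and (2).

If a component of $\partial \widetilde F$ contained no vertex, all its points would have the same unique nearest point in $\widetilde\cals$. That point would be fixed by a non-trivial deck transformation preserving the component, which is impossible.

Now place a cusp at $\infty$ in the upper half-plane, with stabilizer generated by $z\mapsto z+1$. The heights of the points of $\widetilde\cals$ are bounded above, and modulo the stabilizer only finitely many of these points lie above any given positive height. So there is a greatest height, separated by a gap from all others. The formula
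\[ \cosh d(x+iy,\,a+i\eta) = \frac{(x-a)^2+y^2+\eta^2}{2y\eta} \]
shows that for large $y$, uniformly in $x$, the points of $\widetilde\cals$ nearest to $x+iy$ are those of greatest height for which $|x-a|$ is least. High in the cusp the cells are therefore vertical strips, finitely many modulo the stabilizer. This gives (3). The complement in $F$ of such cusp neighborhoods is compact, so local finiteness gives the first assertion.
\end{proof}

\section{The packing bound and its sharpness}\label{bound}

We first describe the polygons that occur in extremal surfaces. A \textit{horocyclic ideal triangle} has one ideal vertex, and its other two vertices lie on a common horocycle about that one. A \textit{Saccheri quadrilateral} has two equal \textit{legs} perpendicular to a \textit{base}; its fourth side is the \textit{summit}.

\begin{definition}
An \textit{$r$-decomposition} of a surface $F$ of type $(\chi,n,b)$ is a cell decomposition into equilateral triangles of side $2r$, exactly $n$ horocyclic ideal triangles with compact side $2r$, and exactly $b$ Saccheri quadrilaterals with legs $r$ and summit $2r$, whose bases make up $\partial F$. Its \textit{internal vertices} are those in the interior of $F$.
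\end{definition}

Let $R(\psi)$ be the right triangle with a leg of length $r$ opposite an angle $\psi$. Call the end of that leg away from the right angle its \textit{apex}. Each of the three polygons above is determined up to isometry by $r$, and each is obtained by repeatedly reflecting some $R(\psi)$ in the sides through its $\psi$-vertex, as in Figure \ref{pieces}:
\begin{itemize}
\item six copies of $R(\pi/3)$ form the equilateral triangle;
\item four copies of $R(\pi/4)$ form the Saccheri quadrilateral, which is half of a square;
\item two copies of $R(0)$ form the horocyclic ideal triangle.
\end{itemize}
By (\ref{trig}), the angles of these polygons at the apexes are $\alpha$, $\gamma$ and $\beta$, respectively.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\begin{scope}[yshift=0.55cm]
\draw (90:1.1) -- (210:1.1) -- (330:1.1) -- cycle;
\foreach \a in {90,210,330} {\draw [dashed] (0,0) -- (\a:1.1); \fill (\a:1.1) circle [radius=0.05];}
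\foreach \a in {30,150,270} {\draw [very thick] (0,0) -- (\a:0.55);}
\end{scope}
\begin{scope}[xshift=3.4cm]
\draw (-1,0) -- (-1,1) -- (1,1) -- (1,0);
\draw [very thick] (-1,0) -- (1,0);
\draw [very thick] (0,0) -- (0,1);
\draw [dashed] (-1,1) -- (0,0) -- (1,1);
\fill (-1,1) circle [radius=0.05];
\fill (1,1) circle [radius=0.05];
\end{scope}
\begin{scope}[xshift=6.5cm]
\draw (0.707,1.65) -- (0.707,0) arc (45:135:1) -- (-0.707,1.65);
\draw [very thick] (0,0.293) -- (0,1.65);
\fill (-0.707,0) circle [radius=0.05];
\fill (0.707,0) circle [radius=0.05];
\end{scope}
\end{tikzpicture}
\caption{The three polygons, drawn schematically and cut into right triangles. Dots mark the apexes. In an extremal surface the bold arcs lie in sides of Voronoi cells.}
\label{pieces}
\end{figure}

For a surface of type $(\chi,n,b)$ and $k\geq 1$, define
\[ \Theta_k(r) = 3t\,\alpha(r)+2n\,\beta(r)+2b\,\gamma(r),\qquad\mbox{where}\quad t = 2k-2\chi-n-b. \]
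Filling in the cusps and capping off the boundary gives a closed surface of Euler characteristic $2-h$, where $h=2-\chi-n-b\geq 0$. So $t=2k-2+h-\chi\geq 1$. Therefore $\Theta_k$ decreases strictly from $\Theta_k(0)=2\pi(k-\chi)$ toward $0$, and the equation $\Theta_k(r)=2\pi k$ has a unique positive root $r^k_{\chi,n,b}$. Note that $r^1_{\chi,n,b}=r_{\chi,n,b}$.

\begin{prop}\label{packing}
If a surface $F$ of type $(\chi,n,b)$ contains $k$ disjoint embedded open disks of radius $r>0$, then $r\leq r^k_{\chi,n,b}$. For $r=r^k_{\chi,n,b}$, a set of $k$ points is the set of centers of such disks if and only if it is the set of internal vertices of an $r$-decomposition of $F$.
\end{prop}

\begin{proof}
\textit{The bound.} Let $P_1,\hdots,P_k$ be the cells determined by the disk centers. Each is convex and contains the open disk of radius $r$ about its center, so each of its sides lies in a geodesic at distance at least $r$ from that center. Joining centers to vertices cuts the cells into triangles. Their apex angles sum to $2\pi k$, and their base angles are the half-corners. Lemma \ref{side} gives
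\begin{equation}\label{count}
2\pi k\ \leq\ \sum_v A(v),
\end{equation}
where $v$ runs over the vertices of $F$, and $A(v)$ is the sum of $f(\pi/2-\psi)$ over the angles $\psi$ of the half-corners at $v$.

Write $m=m(v)$. At an interior vertex apply Lemma \ref{vertex} to $\psi_1,\hdots,\psi_m$ and double the result. At a boundary vertex apply it to all $2m$ half-corners. At a cusp, each half-corner contributes $f(\pi/2)=\beta$. Since $\sigma$ is decreasing, Lemma \ref{cells} and (\ref{slopes}) give
\begin{equation}\label{local}
A(v)\ \leq\ \begin{cases}
\ (m-2)\cdot 3\alpha & \mbox{at an interior vertex,}\\
\ (m-1)\cdot 2\gamma & \mbox{at a boundary vertex,}\\
\ m\cdot 2\beta & \mbox{at a cusp.}
\end{cases}
\end{equation}
Call the coefficient $m-2$, $m-1$ or $m$ the \textit{weight} of $v$. Let $W_{\mathrm{int}}$, $W_\partial$ and $W_\infty$ be the total weights of the three kinds of vertex. By Lemma \ref{cells}, $W_\partial\geq b$ and $W_\infty\geq n$.

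The corners at $v$ have total angle $2\pi$, $\pi$ or $0$ in the three cases, so their exterior angles sum to $\pi$ times the weight of $v$. By Gauss--Bonnet, the exterior angles of $P_i$ sum to $2\pi+\mathrm{Area}(P_i)$, and $\mathrm{Area}(F)=-2\pi\chi$. Hence $W_{\mathrm{int}}+W_\partial+W_\infty = 2k-2\chi$. Combining this with (\ref{count}), (\ref{local}) and (\ref{slopes}),
\begin{equation}\label{total}
\begin{split}
2\pi k\ &\leq\ 3\alpha W_{\mathrm{int}}+2\gamma W_\partial+2\beta W_\infty\\
&=\ \Theta_k(r)-(3\alpha-2\gamma)(W_\partial-b)-(3\alpha-2\beta)(W_\infty-n)\ \leq\ \Theta_k(r).
\end{split}
\end{equation}
Thus $r\leq r^k_{\chi,n,b}$.

\smallskip
\textit{Equality.} If $r=r^k_{\chi,n,b}$, then equality holds in (\ref{count}), (\ref{local}) and (\ref{total}). By (\ref{count}) and Lemma \ref{side}, every triangle has height exactly $r$. By (\ref{local}), Lemma \ref{vertex} and the strict monotonicity of $\sigma$, every interior vertex has six half-corners of angle $\pi/3$, and every boundary vertex has four of angle $\pi/4$. By (\ref{total}), there are exactly $b$ boundary vertices, and each cusp has exactly two half-corners.

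All base angles are now less than $\pi/2$, so the altitudes cut the cells into copies of $R(\psi)$, one for each half-corner, with apexes at the centers. The centers of two adjacent cells are mirror images in their common side, so the feet of the altitudes agree on that side. The right triangles around each vertex of $F$ therefore fit together as in Figure \ref{pieces}. They give an $r$-decomposition whose internal vertices are the disk centers.

\smallskip
\textit{The converse.} Given an $r$-decomposition, cut it into copies of $R(\psi)$ as in Figure \ref{pieces}. Each vertex on $\partial F$ is filled by two right angles of quadrilaterals, so all apexes lie at internal vertices, and they fill the angle $2\pi$ at each. The side of $R(\psi)$ opposite its apex is at distance $r$ from it, so $R(\psi)$ contains the whole sector of radius $r$ at its apex. These sectors fit together to give a local isometry from a disjoint union of open disks of radius $r$, one for each internal vertex, into $F$. It is injective on the union of the interiors of the sectors, since these lie in distinct triangles. A local homeomorphism that is injective on a dense open set is injective. So the disks are embedded and disjoint.
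\end{proof}

\begin{thm}[DeBlois--Romanelli]\label{main}
Let $F$ be a surface of type $(\chi,n,b)$, and let $p\in F$. Then $\injrad_p(F)\leq r_{\chi,n,b}$. Equality holds if and only if $p$ is the only internal vertex of an $r_{\chi,n,b}$-decomposition of $F$. In each topological type of surface, the bound is attained by at least one and at most finitely many surfaces up to isometry, and all are assembled from the same polygons.
\end{thm}

\begin{proof}
Put $r=r_{\chi,n,b}$. The bound and the characterization of equality are the case $k=1$ of Proposition \ref{packing}. The area of $F$ determines the number of equilateral triangles in an $r$-decomposition, so all extremal surfaces are glued from one finite collection of polygons. Every side of these has a finite endpoint, so there are only finitely many ways to pair the sides isometrically. This proves finiteness.

It remains to construct an example. A topological type is specified by $n$, $b$, orientability and the number $h$ above. The number $h$ is even in the orientable case and positive in the non-orientable case. For $k=1$ we have $t=2h+n+b-2\geq 1$. Glue $t$ equilateral triangles of side $2r$ in a fan, obtaining a disk with $2h+n+b$ boundary edges. Pair $2h$ consecutive edges according to the word
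\[ x_1y_1x_1^{-1}y_1^{-1}\cdots x_{h/2}\,y_{h/2}\,x_{h/2}^{-1}\,y_{h/2}^{-1}\qquad\mbox{or}\qquad x_1x_1\cdots x_hx_h, \]
in the orientable and non-orientable cases respectively. This identifies all their endpoints. To $n$ of the remaining edges attach horocyclic ideal triangles along their compact sides. To the other $b$ attach Saccheri quadrilaterals, with legs $r$, along their summits. In each attached polygon, glue together the two sides adjacent to the attaching edge so as to identify the endpoints of that edge.

The result has the required topology, and all vertices of the original disk have become a single point $p$. The total angle at $p$ is $3t\alpha+2n\beta+2b\gamma=2\pi$, so the hyperbolic structure is non-singular there. Each base closes up to a geodesic boundary component, because two right angles meet at its endpoint. The infinite sides of each horocyclic ideal triangle are glued by a parabolic isometry, because their finite endpoints lie on a common horocycle; this produces a complete cusp. We thus have a surface with an $r$-decomposition whose only internal vertex is $p$. By Proposition \ref{packing}, its injectivity radius at $p$ is $r$.
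\end{proof}

\begin{remark}
The equality case above shows directly that the Dirichlet polygon at an extremal point is circumscribed about the extremal disk, with angles $2\pi/3$, $\pi/2$ and $0$ at its interior, boundary and ideal vertices. This is the shape that Girondo and Mu\~noz \cite{GM} derive from Theorem \ref{main}.
\end{remark}

\end{document}
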